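\documentclass[a4paper,twoside]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\def\RR{\mathbb{R}}
\def\MM{\mathbb{M}}
\def\eps{\varepsilon}
\def\Aff{{\rm Aff}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\Q{\mathcal{Q}}
\def\Gliminf{\Gamma\hbox{-}\liminf}
\def\Glimsup{\Gamma\hbox{-}\limsup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The nonlinear membrane energy by folding]{The nonlinear membrane energy under the constraint ``$\det\nabla u\not=0$'': a short proof by folding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{quote}
\footnotesize{\sc R\'esum\'e.} Nous donnons une d\'emonstration courte du th\'eor\`eme d'Anza Hafsa et Mandallena sur le passage 3D-2D sous la contrainte ``$\det\nabla u\not=0$''. Un m\^eme lemme \'el\'ementaire de pliage fournit les deux in\'egalit\'es de la $\Gamma$-convergence.
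\end{quote}

\bigskip

\begin{quote}
\footnotesize{\sc Abstract.} We give a short proof of the theorem of Anza Hafsa and Mandallena on the 3D-2D passage under the constraint ``$\det\nabla u\not=0$''. One elementary folding lemma yields both $\Gamma$-convergence inequalities.
\end{quote}

\section{Introduction}

Fix $p>1$ and a bounded open set $\Sigma\subset\RR^2$ with Lipschitz boundary. A thin elastic body of thickness $\eps>0$ is described by
$$
\Sigma_\eps:=\Sigma\times T_\eps\quad\hbox{with}\quad T_\eps:=\left]-\frac{\eps}{2},\frac{\eps}{2}\right[,
$$
and a deformation $u\in W^{1,p}(\Sigma_\eps;\RR^3)$ has, per unit thickness, the energy
$$
E_\eps(u):=\frac1\eps\int_{\Sigma_\eps}W(\nabla u(x,x_3))\,dx\,dx_3.
$$
Throughout, $W:\MM^{3\times3}\to[0,+\infty]$ is {\em continuous} and satisfies $W(F)\geq C|F|^p$ for a constant $C>0$, where $|F|$ is the Euclidean norm of the matrix $F$.

Le Dret and Raoult \cite{LR} found the limit of $E_\eps$ as $\eps\to0$ for densities bounded above by a multiple of $1+|F|^p$. Such a bound prevents $W$ from blowing up as $\det F\to0$. Anza Hafsa and Mandallena \cite{AM06} reached the same limit for singular densities, under three conditions:
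\begin{itemize}
\item[(C$_1$)] {\em $W$ is infinite exactly on the singular matrices};
\item[(C$_2$)] {\em on each set $\{|\det F|\geq\delta\}$ with $\delta>0$, $W(F)$ is bounded by a multiple of $1+|F|^p$};
\item[(C$_3$)] {\em $W(F)$ is an even function of the third column of $F$}.
\end{itemize}
The purpose of this note is to give a simpler proof of their theorem. Of these conditions we only need (C$_2$), and only for one value of $\delta$:
\begin{itemize}
\item[(D)] {\em there are $\alpha\geq1$ and $\beta>0$ such that $W(F)\leq\beta(1+|F|^p)$ whenever $|\det F|\geq\alpha$.}
\end{itemize}
That (D) suffices is known from later work of the same authors (see \cite[Theorem C]{AM09} and \cite{AM11}). Our contribution is the proof.

It rests on two observations. First, we can afford to spend an energy of order $(1+|F|)^p$ to move a gradient $F$ away from the singular matrices. The perturbation may therefore be larger than $F$, and then it need not be adapted to $F$: a large multiple of one map with uniformly invertible gradient works for all matrices of a given size. Second, it follows that the reduced density can be replaced by a {\em truncation} of itself, which is plainly continuous and of $p$-polynomial growth. No envelope of a singular integrand has to be studied.

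The note is arranged as follows. Section 2 states the main result, Theorem \ref{main}, and the resulting formula for the membrane energy, Corollary \ref{membrane}. Earlier proofs are discussed in Sect.~\ref{earlier}. Section 3 contains the folding lemma and the truncation, and Section 4 proves Theorem \ref{main}. Apart from basic facts on Sobolev functions and $\Gamma$-limits, these two sections use only Vitali's covering theorem and the density of piecewise affine maps. The integral representation of the limit is deduced in the appendix from the classical relaxation theorem for integrands of $p$-polynomial growth.

\section{Results}

\subsection{Variational convergence} We keep the framework of \cite{AM06}. Write $X:=W^{1,p}(\Sigma;\RR^3)$. Unless otherwise stated, convergence and lower semicontinuity in $X$ refer to the norm of $L^p(\Sigma;\RR^3)$. For $u\in W^{1,p}(\Sigma_\eps;\RR^3)$ and $v\in X$, put
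$$
\pi_\eps(u):=\frac1\eps\int_{T_\eps}u(\cdot,x_3)\,dx_3\quad\hbox{and}\quad\E_\eps(v):=\inf\big\{E_\eps(u):\pi_\eps(u)=v\big\}.
$$

\begin{definition}
The functionals $\Gliminf_{\eps\to0}\E_\eps$ and $\Glimsup_{\eps\to0}\E_\eps$ assign to $v\in X$ the infimum, over all families $v_\eps\to v$ in $X$, of $\liminf_{\eps\to0}\E_\eps(v_\eps)$ and of $\limsup_{\eps\to0}\E_\eps(v_\eps)$ respectively. When they agree, their common value is denoted by $\Gamma\hbox{-}\lim_{\eps\to0}\E_\eps$.
\end{definition}

Both functionals are lower semicontinuous (see \cite[Proposition 6.8]{DM}). Choosing nearly optimal maps $u$ in the definition of $\E_\eps$, one sees that $G=\Gamma\hbox{-}\lim_{\eps\to0}\E_\eps$ amounts to the {\em $\Gamma(\pi)$-convergence} of $E_\eps$ to $G$ in the sense of \cite{ABP}. This means that, for each $v\in X$, every family with $\pi_\eps(u_\eps)\to v$ satisfies $\liminf E_\eps(u_\eps)\geq G(v)$, and one such family satisfies $\limsup E_\eps(u_\eps)\leq G(v)$.

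\subsection{$\Gamma$-convergence of $\E_\eps$} The reduced density is
$$
W_0(\xi):=\inf_{\zeta\in\RR^3}W(\xi\mid\zeta)\qquad(\xi\in\MM^{3\times2}),
$$
where $(\xi\mid\zeta)$ is $\xi$ with $\zeta$ appended as third column. By continuity and coercivity of $W$, the infimum is attained and $W_0(\xi)\geq C|\xi|^p$. Moreover, $W_0:\MM^{3\times2}\to[0,+\infty]$ is continuous. It is upper semicontinuous as an infimum of continuous functions, and it is lower semicontinuous because the minimizers $\zeta$ stay bounded along any sequence on which $W_0$ is bounded.

We call a map {\em piecewise affine} on an open set $D$ if it is locally affine, with finitely many values of the gradient, on an open subset of $D$ of full measure. Let $\Aff(\Sigma;\RR^3)$ consist of the continuous $v\in X$ that are piecewise affine on $\Sigma$. Grouping points according to the value of $\nabla v$ gives finitely many disjoint nonempty open sets $V_i\subset\Sigma$ and matrices $\xi_i$ such that
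\begin{equation}\label{pieces}
\Big|\Sigma\setminus\bigcup_iV_i\Big|=0\quad\hbox{and}\quad\nabla v=\xi_i\hbox{ in }V_i.
\end{equation}
Each $\partial V_i$ lies in $\overline\Sigma\setminus\bigcup_jV_j$ and so is negligible. Hence this is the space used in \cite{AM06}. It is dense in $X$ for the $W^{1,p}$-norm, as one sees by approximating by smooth maps and interpolating on a fine triangular grid (see \cite[Chapter X]{ET}).

Set $\E(v):=\int_\Sigma W_0(\nabla v)\,dx$ for $v\in\Aff(\Sigma;\RR^3)$ and $\E(v):=+\infty$ for all other $v\in X$. The greatest lower semicontinuous functional below $\E$ is
$$
\overline\E(v):=\inf\Big\{\liminf_{k\to+\infty}\E(v_k):v_k\to v\hbox{ in }X\Big\}.
$$
Since (C$_2$) implies (D), the next statement contains the main theorem of Anza Hafsa and Mandallena \cite[Theorem 2.7]{AM06}.

\begin{theorem}\label{main}
If {\rm(D)} holds, then $\Gamma\hbox{-}\lim_{\eps\to0}\E_\eps=\overline\E$.
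\end{theorem}

\subsection{Integral representation and $\Gamma(\pi)$-convergence} A Borel function $g:\MM^{3\times2}\to[0,+\infty]$ is {\em quasiconvex} if $|D|\,g(\xi)\leq\int_Dg(\xi+\nabla\phi)\,dx$ for all $\xi$, all bounded open $D\subset\RR^2$ with $|\partial D|=0$ and all Lipschitz $\phi:\overline D\to\RR^3$ vanishing on $\partial D$. The greatest quasiconvex function below a given $f$, if there is one, is written $\Q f$.

\begin{theorem}\label{representation}
If {\rm(D)} holds, then $\Q W_0$ exists and $\overline\E(v)=\int_\Sigma\Q W_0(\nabla v)\,dx$ for all $v\in X$.
\end{theorem}

This is \cite[Theorem 2.14]{AM06}, which goes back to \cite{AM07} (see also Ben Belgacem \cite{BB}). It is reproved in the appendix and is not used for Theorem \ref{main}. The two theorems together give \cite[Corollary 2.16]{AM06}:

\begin{corollary}\label{membrane}
If {\rm(D)} holds, then $E_\eps$ $\Gamma(\pi)$-converges as $\eps\to0$ to the membrane energy $E_{\rm mem}(v):=\int_\Sigma\Q W_0(\nabla v)\,dx$.
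\end{corollary}

\subsection{Comparison with earlier work}\label{earlier}

\subsubsection{The original proof} In \cite{AM06} the lower bound depends on a relaxation theorem for $W_0$. That theorem is obtained through an envelope $\mathcal{Z}W_0$ defined by a cell formula. The continuity of this envelope is adapted from Fonseca \cite{Fo}, and its growth is estimated by two successive constructions, each with several cases. The upper bound requires a continuous field $b$ for which $\det(\nabla v\mid b)$ stays away from zero. This calls for a compatible choice of signs on the pieces of $v$, for continuous selections of multifunctions, and for (C$_3$).

From \cite{AM06} we retain the use of horizontal slices for the lower bound, and the ansatz $v+x_3b$, with $b$ cut off by a distance function, for the upper bound. However, we let the determinant degenerate where $b$ is cut off, and repair it afterwards.

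\subsubsection{The proof by three-dimensional relaxation} The shortest earlier route to Corollary \ref{membrane} that we know of is the one in \cite{AM09,AM11}. One first shows that the cell-formula envelope of $W$ has $p$-polynomial growth, using a lemma of Ben Belgacem on rank-one convex envelopes and a theorem of Dacorogna and Ribeiro on a differential inclusion for the determinant. One then relaxes $E_\eps$ for fixed $\eps$ with the help of Fonseca's results, applies the theorem of Le Dret and Raoult, and checks that $\Q[\Q W]_0=\Q W_0$. To reach Theorem \ref{main}, the two-dimensional relaxation theorem is needed as well. None of these results enters our proof of Theorem \ref{main}. On the other hand, that route is stated for Borel $W$, whereas we keep the continuity assumed in \cite{AM06}.

\subsubsection{Folding} Filling an open set with pyramids by Vitali's theorem is a classical device (see Cellina \cite{Ce}), and it appears in the appendix of \cite{AM06}. Lemma \ref{fold} is a weak and very easy relative of the existence of maps with zero boundary values and orthogonal gradients (see Dacorogna, Marcellini and Paolini \cite{DMP}). The idea of restoring invertibility by maps with orthogonal gradients was used for Young measures by Bene\v{s}ov\'a, Kru\v{z}\'{\i}k and Path\'o \cite{BKP}. Recently, Nair, Padilla-Garza and Picchi Scardaoni \cite{NPP} derived a Young measure membrane model in which nearly degenerate triangles are repaired by an origami construction based on Brehm's extension theorem. Here exact isometries are unnecessary, and the folding map is simply added to the deformation.

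\begin{remark}
In dimension three the folding map takes both orientations. Our argument therefore does not cover the constraint ``$\det\nabla u>0$'', for which we refer to \cite{AM08}.
\end{remark}

\section{Folding and truncation}

From now on (D) is assumed, and $c:=9^p\beta$.

\begin{lemma}\label{fold}
Let $n\in\{2,3\}$, let $D\subset\RR^n$ be bounded and open, and let $\eta>0$. There is a Lipschitz map $\phi:\RR^n\to\RR^3$, piecewise affine on $D$ and zero outside $D$, such that $|\phi|\leq\eta$ and, almost everywhere in $D$,
\begin{equation}\label{expanding}
|\nabla\phi|\leq6\quad\hbox{and}\quad|(\nabla\phi)h|\geq|h|\hbox{ for all }h\in\RR^n.
\end{equation}
\end{lemma}

\begin{proof}
We construct the components of $\phi$ independently of each other, taking $\phi_3:=0$ if $n=2$. Fix $k\leq n$ and consider the norm
$$
N(y):=3|y_k|+\sum_{l\not=k}|y_l|.
$$
By Vitali's covering theorem, almost all of $D$ is covered by countably many disjoint balls $B_j=\{y:N(y-a_j)<r_j\}\subset D$ with $r_j\leq\eta/2$. Put
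$$
\phi_k(y):=\sup_j\,\max\{0,r_j-N(y-a_j)\}.
$$
This function is Lipschitz, takes values in $[0,\eta/2]$, vanishes outside $D$, and equals $r_j-N(\cdot-a_j)$ on $B_j$. So it is piecewise affine on $D$, with $\partial_k\phi_k=\pm3$ and $\partial_l\phi_k=\pm1$ for $l\not=k$.

Thus $|\phi|\leq\eta$, and almost everywhere in $D$ the first $n$ rows of $\nabla\phi$ form a matrix with entries $\pm3$ on the diagonal and $\pm1$ off it. In particular $|\nabla\phi|^2\leq33$. The diagonal part multiplies lengths by $3$, while the off-diagonal part $R$ satisfies
$$
|Rh|^2\leq\sum_k2\sum_{l\not=k}h_l^2\leq4|h|^2.
$$
Hence $|(\nabla\phi)h|\geq3|h|-2|h|=|h|$.
\end{proof}

We call such a map $\phi$ an {\em $\eta$-fold of $D$}. Adding a large multiple of a fold brings any gradient of a given size into the region where (D) applies.

\begin{lemma}\label{cost}
Let $\phi$ be a fold of $D\subset\RR^n$, let $M\geq0$ and set $t:=\alpha+M$. At every point where \eqref{expanding} holds, and for every $F\in\MM^{3\times n}$ with $|F|\leq M$,
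$$
W(F+t\nabla\phi)\leq ct^p\ \hbox{ if }n=3,\qquad W_0(F+t\nabla\phi)\leq ct^p\ \hbox{ if }n=2.
$$
\end{lemma}

\begin{proof}
The matrix $A:=F+t\nabla\phi$ satisfies $|A|\leq7t$ and $|Ah|\geq(t-M)|h|=\alpha|h|$, so its $n$ singular values are at least $\alpha$. Put $B:=A$ if $n=3$. If $n=2$, put $B:=(A\mid\nu)$ with $\nu$ a unit vector orthogonal to the range of $A$, so that $W_0(A)\leq W(B)$. In both cases $|\det B|\geq\alpha^n\geq\alpha$ and $|B|\leq8t$, because $t\geq\alpha\geq1$. By (D), $W(B)\leq\beta(1+8^pt^p)\leq ct^p$.
\end{proof}

Now truncate $W_0$ at the cost of folding:
\begin{equation}\label{truncation}
f(\xi):=\min\big\{W_0(\xi),\,c(\alpha+|\xi|)^p\big\}.
\end{equation}
The function $f$ is continuous and $\min\{C,c\}|\xi|^p\leq f(\xi)\leq c(\alpha+|\xi|)^p$.

\begin{proposition}\label{key}
For every $v\in X$,
$$
\overline\E(v)\leq\int_\Sigma f(\nabla v)\,dx\leq\int_\Sigma W_0(\nabla v)\,dx.
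$$
\end{proposition}

\begin{proof}
Only the first inequality needs proof. Its left-hand side is lower semicontinuous, and its right-hand side is continuous for the $W^{1,p}$-norm because $f$ is continuous with $p$-polynomial growth. By density we may thus assume that $v\in\Aff(\Sigma;\RR^3)$, with $V_i$ and $\xi_i$ as in \eqref{pieces}.

Let $J$ be the set of indices for which $f(\xi_i)<W_0(\xi_i)$. Given $\eta>0$, take an $\eta$-fold $\phi^i$ of $V_i$ for each $i\in J$, and set
$$
v_\eta:=v+\sum_{i\in J}(\alpha+|\xi_i|)\phi^i\in\Aff(\Sigma;\RR^3).
$$
If $i\in J$, Lemma \ref{cost} gives $W_0(\nabla v_\eta)\leq c(\alpha+|\xi_i|)^p=f(\xi_i)$ almost everywhere in $V_i$. If $i\notin J$, then $W_0(\nabla v_\eta)=W_0(\xi_i)=f(\xi_i)$ in $V_i$. Therefore $\E(v_\eta)\leq\int_\Sigma f(\nabla v)\,dx$. As $v_\eta\to v$ uniformly when $\eta\to0$, the inequality follows.
\end{proof}

\section{Proof of Theorem \ref{main}}

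There are two inequalities to establish:
\begin{itemize}
\item[(a)] $\Gliminf_{\eps\to0}\E_\eps\geq\overline\E$;
\item[(b)] $\Glimsup_{\eps\to0}\E_\eps\leq\overline\E$.
\end{itemize}

\subsection{Proof of (a)} Let $v_\eps\to v$ in $X$ with $\ell:=\liminf_{\eps\to0}\E_\eps(v_\eps)$ finite. Along a suitable sequence $\eps\to0$ there are maps $u_\eps$ with $\pi_\eps(u_\eps)=v_\eps$ and $E_\eps(u_\eps)\to\ell$.

For almost every $s\in T_\eps$, the slice $u_\eps(\cdot,s)$ belongs to $X$, its gradient consists of the first two columns of $\nabla u_\eps(\cdot,s)$, and $|u_\eps(\cdot,s)-v_\eps|\leq\int_{T_\eps}|\partial_3u_\eps|\,dx_3$ almost everywhere in $\Sigma$. By H\"older's inequality and coercivity, such a slice satisfies
\begin{equation}\label{slice}
\int_\Sigma|u_\eps(x,s)-v_\eps(x)|^p\,dx\leq\eps^{p-1}\int_{\Sigma_\eps}|\partial_3u_\eps|^p\,dx\,dx_3\leq\frac{\eps^p}{C}E_\eps(u_\eps).
\end{equation}
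Since $E_\eps(u_\eps)$ is the mean value over $s\in T_\eps$ of $\int_\Sigma W(\nabla u_\eps(x,s))\,dx$, one of these slices, say $w_\eps$, also satisfies $\int_\Sigma W_0(\nabla w_\eps)\,dx\leq E_\eps(u_\eps)$. Then $\overline\E(w_\eps)\leq E_\eps(u_\eps)$ by Proposition \ref{key}, and $w_\eps\to v$ by \eqref{slice}. The lower semicontinuity of $\overline\E$ gives $\overline\E(v)\leq\ell$.\hfill$\square$

\subsection{Proof of (b)} The $\Gamma$-upper limit is lower semicontinuous, so it is enough to bound it by $\E$. Let $v\in\Aff(\Sigma;\RR^3)$ with $\E(v)<+\infty$, let $V_i$ and $\xi_i$ be as in \eqref{pieces}, and choose $\zeta_i$ with $W(\xi_i\mid\zeta_i)=W_0(\xi_i)$. Writing $d_i(x):={\rm dist}(x,\RR^2\setminus V_i)$, define
$$
b_\eps:=\sum_i\min\Big\{1,\frac{d_i}{\eps}\Big\}\zeta_i\quad\hbox{and}\quad S_\eps:=\bigcup_i\{0<d_i<\eps\}.
$$
The open sets $S_\eps\subset\Sigma$ decrease to the empty set as $\eps\to0$, so $|S_\eps|\to0$. The map $b_\eps$ is Lipschitz, with $|b_\eps|\leq|\zeta_i|$ and $|\nabla b_\eps|\leq|\zeta_i|/\eps$ almost everywhere in $V_i$. Consequently, almost everywhere in $\Sigma_\eps$,
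$$
|\nabla(v+x_3b_\eps)|=|(\nabla v+x_3\nabla b_\eps\mid b_\eps)|\leq M:=\max_i\,(|\xi_i|+2|\zeta_i|).
$$
Note that $M$ does not depend on $\eps$. Put $t:=\alpha+M$, take an $\eps$-fold $\phi_\eps$ of $S_\eps\times T_\eps$, and set
$$
u_\eps(x,x_3):=v(x)+x_3b_\eps(x)+t\phi_\eps(x,x_3).
$$
Almost everywhere in $S_\eps\times T_\eps$ we have $W(\nabla u_\eps)\leq ct^p$, by Lemma \ref{cost}. On $(V_i\setminus S_\eps)\times T_\eps$ the map $u_\eps$ coincides with $v+x_3\zeta_i$, and so $\nabla u_\eps=(\xi_i\mid\zeta_i)$ almost everywhere on this set. It follows that
$$
\E_\eps(\pi_\eps(u_\eps))\leq E_\eps(u_\eps)\leq\sum_i|V_i|\,W_0(\xi_i)+ct^p|S_\eps|=\E(v)+ct^p|S_\eps|.
$$
Finally, $|\pi_\eps(u_\eps)-v|=t|\pi_\eps(\phi_\eps)|\leq t\eps$. Thus $\pi_\eps(u_\eps)\to v$, and the $\Gamma$-upper limit at $v$ is at most $\E(v)$.\hfill$\square$

\appendix

\section{Proof of Theorem \ref{representation}}

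We apply the following classical result to the truncated density.

\begin{theorem}[Dacorogna \cite{Da}, Acerbi and Fusco \cite{AF}]\label{classical}
Let $f:\MM^{3\times2}\to[0,+\infty[$ be continuous, with $c_1|\xi|^p\leq f(\xi)\leq c_2(1+|\xi|^p)$ for some $c_1,c_2>0$. Then $\Q f$ exists, and $v\mapsto\int_\Sigma\Q f(\nabla v)\,dx$ is the greatest lower semicontinuous functional on $X$ below $v\mapsto\int_\Sigma f(\nabla v)\,dx$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{representation}]
Let $f$ be given by \eqref{truncation} and put $\F(v):=\int_\Sigma f(\nabla v)\,dx$. By Proposition \ref{key}, $\overline\E\leq\F\leq\E$. So $\F$ and $\E$ have the same lower semicontinuous envelope, and Theorem \ref{classical} yields $\overline\E(v)=\int_\Sigma\Q f(\nabla v)\,dx$.

It remains to show that $\Q f$, which is quasiconvex and lies below $W_0$, is the greatest such function. Let $g\leq W_0$ be quasiconvex and let $\phi$ be a fold of $Y:=\,]0,1[^2$. By Lemma \ref{cost}, for every $\xi$,
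$$
g(\xi)\leq\int_YW_0\big(\xi+(\alpha+|\xi|)\nabla\phi\big)\,dx\leq c(\alpha+|\xi|)^p.
$$
Hence $g\leq f$, and so $g\leq\Q f$.
\end{proof}

\end{document}
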